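\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\VS}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ext}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Span}{Span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of Evans function convergence for boundary layers
in the standing-shock limit}
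\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zumbrun showed that, as a standing viscous shock recedes from a
noncharacteristic boundary, the normalized Evans function of the resulting
boundary layer converges to the product of the Evans functions of the shock
and of a constant layer, uniformly down to frequency zero. We give a short
proof under the same hypotheses, by applying the power method to one constant
matrix on an exterior power. Dividing by the norm of the propagator removes
the need to estimate slow modes. The same lemma, together with Cauchy's
estimate, yields his one- and multi-dimensional stability criteria.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\hat U(x_1)$, with $\hat U(\pm\infty)=U_\pm$, be a standing planar shock
of a hyperbolic--parabolic system
\begin{equation}\label{sys}
\tilde U_t+\sum_{j=1}^d F_j(\tilde U)_{x_j}
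=\sum_{j,k=1}^d\big(B_{jk}(\tilde U)\tilde U_{x_k}\big)_{x_j},
\qquad \tilde U\in\RR^n .
\end{equation}
Its translates restrict to a family of boundary layers on a half-space,
\begin{equation}\label{family}
\bar U^X(x_1)=\hat U(x_1-X),\qquad x_1>0 .
\end{equation}
The \emph{standing-shock limit} is $X\to+\infty$.

Stability of a noncharacteristic layer is governed by the zeros of an Evans
function \cite{MZ1,GMWZ1,GMWZ2}. For the family \eqref{family} in one
dimension, Serre and Zumbrun \cite{SZ} found a sign condition that forces
instability. Costanzino, Humpherys, Nguyen and Zumbrun \cite{CHNZ} proved
convergence to the shock Evans function for isentropic gas dynamics. The
general case is due to Zumbrun \cite{Z}. His main theorem says that the
normalized Evans function of $\bar U^X$ tends to the product of those of
$\hat U$ and of the constant layer $U\equiv U_-$. He complements it with
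low-frequency criteria in terms of a modified Lopatinski determinant. The
analysis was later adapted to bounded intervals in \cite[\S10.2]{BMZ}.

The proof in \cite{Z} transports the boundary subspace to the shock, splits
it by the eigenprojections at $U_-$, and estimates the resulting determinant
column by column. At frequency zero the spectral gap may close, and that
argument then needs uniform bounds on the projections and on the slow modes.
The multi-dimensional criteria require a further division according to whether
the frequency is exponentially small in $X$, and a longer computation whose
details are omitted there.

In this paper we follow a single vector instead, the exterior product of the
solutions that decay at $+\infty$. Three observations suffice.
\begin{enumerate}
\item Transporting this vector to the boundary is the power method for a
constant matrix. The limit has rank one, which gives the product formula.
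\item Divided by its own norm, the propagator is bounded. Near frequency zero
it is then enough that the vector has a factor close to the translation mode
$\hat U'$.
\item For Lax $1$-shocks the convergence holds on a complex ball. Cauchy's
estimate then reduces the joint limit of small frequency and large $X$ to a
computation at frequency zero.
\end{enumerate}
The first two prove the convergence theorem (Section \ref{s:conv}), and the
third gives the criteria (Section \ref{s:origin}). We quote only the earlier
results by which the Evans functions are defined. They are stated in
Section \ref{s:const}, and none of them involves $X$.

\subsection{Equations and assumptions}

The setting is that of \cite{Z}. The first $n-r$ rows of $B_{jk}$ vanish, and
the last $r$ are written $b_{jk}=(b^1_{jk},b^2_{jk})$, with $b^2_{jk}$ square.
In suitable variables $W=(w^1,w^2)\in\RR^{n-r}\times\RR^r$ the system reads
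\[
\tilde A_0W_t+\sum\tilde A_jW_{x_j}=\sum(\tilde B_{jk}W_{x_k})_{x_j},
\]
where $\tilde A_0$ is invertible and block lower triangular and
$\tilde B_{jk}=\mathrm{diag}(0,\tilde B^{22}_{jk})$. At $x_1=0$ we impose
\begin{equation}\label{BC}
\Upsilon_1(w^1)=g_1,\qquad \Upsilon_2(w^2)=g_2,\qquad
K_1w^2_{x_1}+\sum_{j\ge2}K_j(W)w^2_{x_j}=0 .
\end{equation}
These are $m$ independent conditions, of which $r$ concern $w^2$. For inflow
$m=n$. For outflow $\Upsilon_1$ is absent and $m=r$. The conditions are
\emph{Dirichlet} if the third group is absent. We assume throughout, for real
$\xi\ne0$ and some $\theta>0$:
\begin{itemize}
\item[(H0)] The coefficients are $C^2$.
\item[(H1)] $\sum\xi_j(\tilde A_0^{11})^{-1}\tilde A_j^{11}$ has real
semisimple spectrum.
\item[(H2)] The spectrum of $(\tilde A_0^{11})^{-1}\tilde A_1^{11}$ is
uniformly positive (inflow) or uniformly negative (outflow).
\item[(H3)] The spectrum of $\sum\xi_j\xi_kb^2_{jk}$ lies in
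$\Re\mu\ge\theta|\xi|^2$.
\item[(H4)] $\sum\xi_jdF_j(U_\pm)$ has real semisimple spectrum of constant
multiplicity. For systems that are symmetric dissipative at $U_\pm$, totally
nonglancing eigenvalues \cite[Definition 4.3]{GMWZ1} are also allowed.
\item[(H5)] $dF_1(U_\pm)$ is invertible.
\item[(H6)] The spectrum of
$\big(i\sum\xi_jdF_j-\sum\xi_j\xi_kB_{jk}\big)(U_\pm)$ lies in
$\Re\mu\le-\theta|\xi|^2/(1+|\xi|^2)$.
\item[(H7)] $\hat U$ is a transversal Lax $p$-shock. That is, $dF_1(U_-)$ has
$p-1$ negative eigenvalues, $dF_1(U_+)$ has $n-p$ positive ones, and the
unstable manifold of $U_-$ and the stable manifold of $U_+$ for the profile
equation meet transversally along $\hat U$.
\end{itemize}

\subsection{The Evans condition}

Frequencies are written
\[
\zeta=(\tilde\xi,\lambda)=\rho\hat\zeta\in
\Omega:=\RR^{d-1}\times\{\Re\lambda\ge0\},\qquad
\rho=|\zeta|,\quad \hat\zeta\in\cS^+:=\Omega\cap\{|\zeta|=1\},
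\]
with $\tilde\xi=(\xi_2,\dots,\xi_d)$. Let $D_X$, $D_-$ and $\cD$ be the Evans
functions of $\bar U^X$, of $U\equiv U_-$ and of $\hat U$; see \eqref{evans}.
They are continuous in $(\rho,\hat\zeta)\in[0,\infty)\times\cS^+$. A statement
about the origin always refers to all the directional limits $(0,\hat\zeta)$.

\begin{defi}
A layer is \emph{stable} if its Evans function has no zero, the origin
included. The shock is \emph{stable} if $|\cD|/\rho$ is bounded away from zero
on bounded subsets of $\Omega\setminus\{0\}$. Either is \emph{unstable} if its
Evans function has a zero with $\Re\lambda>0$. The layers $\bar U^X$ are
\emph{stable in the standing-shock limit} if, for every $R$, $D_X$ has no zero
with $0\le\rho\le R$ once $X\ge X_0(R)$. The one-dimensional notions are
obtained by setting $\tilde\xi=0$.
\end{defi}

As in \cite{Z}, the proofs concern bounded sets of frequencies. In
\cite[Remarks 1.10]{Z}, $X_0$ is made independent of $R$ by including a
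rescaled high-frequency condition in the stability of the constant layer and
quoting \cite[\S3.2]{GMWZ2}. That step applies unchanged to the statements
below, and we do not reprove it.

\subsection{Main results}

\subsubsection{Convergence}

\begin{theo}[{\cite[Theorem 1.8]{Z}}]\label{conv}
Under {\rm(H0)--(H7)} there is a continuous function
$\beta:\Omega\times[0,\infty)\to\CC\setminus\{0\}$ such that
\[
D_X(\zeta)/\beta(\zeta,X)\to D_-(\zeta)\,\cD(\zeta)
\qquad\text{as }X\to\infty,
\]
uniformly on compact subsets of $\Omega$, the origin included.
\end{theo}

\begin{cor}\label{nec}
If $D_-\cD$ has a zero with $\Re\lambda>0$ that is isolated with respect to
$\lambda$, then $\bar U^X$ is unstable for all large $X$.
\end{cor}

\subsubsection{One-dimensional stability}

Let $R_-$ be a real basis of the stable subspace of $dF_1(U_-)$, and $R_+$ one
of the unstable subspace of $dF_1(U_+)$. Write $[h]=h(U_+)-h(U_-)$, and let
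$S:=\lim_{x\to-\infty}\hat U'/|\hat U'|$ when this limit exists. Set
\[
\delta:=\det(R_-,R_+,[U]),\qquad \hat\delta:=\det(\hat R_-,R_+,\hat V).
\]
Here $\hat R_-$ and $\hat V$ are obtained from $R_-$ and $S$ by the explicit
linear projection \eqref{hats}. For a Lax $1$-shock the blocks $R_-$ and
$\hat R_-$ are empty. If moreover the conditions are Dirichlet, we shall see
that
\begin{equation}\label{dir}
D_-\ne0\ \text{ at the origin},\qquad \hat V=dF_1(U_-)S .
\end{equation}

We use the sign conventions of \cite{Z}. For $\tilde\xi=0$ and $\lambda\ge0$
the bases in \eqref{evans} are real, $\det(E^-,F^-)>0$, and
$\partial_\lambda\cD(0,0^+)$ is a positive multiple of $\delta$. The last can
be arranged by Lemma \ref{two}(a). Put
\[
\hat\Gamma:=\lim_{X\to\infty}\sgn\frac{D_X}{D_-}(0,0^+)\cdot
\lim_{\lambda\to0^+}\sgn\cD(0,\lambda).
\]

\begin{theo}[{\cite[Theorems 1.11 and 1.13]{Z}}]\label{oned}
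Assume {\rm(H0)--(H7)}, and let $\hat U$ and $U\equiv U_-$ be
one-dimensionally stable.

{\rm(i)} If $S$ exists and $\hat\delta\ne0$, then $(D_X/D_-)(0,0^+)$ has the
sign of $\hat\delta$ for large $X$. If $\delta\hat\delta<0$, then $\bar U^X$
is unstable for all large $X$.

{\rm(ii)} If $p=1$ and $\hat\Gamma>0$, the layers are one-dimensionally stable
in the standing-shock limit.
\end{theo}

\subsubsection{Multi-dimensional stability}

Define
\[
\cA_\pm(\zeta):=\Big(\lambda+i\sum_{j\ge2}\xi_jdF_j(U_\pm)\Big)dF_1(U_\pm)^{-1},
\qquad
\omega(\zeta):=\lambda[U]+i\sum_{j\ge2}\xi_j[F_j].
\]
Let $\cR_+(\hat\zeta)$ be a continuous basis of the unstable subspace of
$\cA_+$, and $\cR_-(\hat\zeta)$ one of the stable subspace of $\cA_-$. They
are extended by continuity to $\Re\lambda=0$, and $\cR_\pm(0,1)=R_\pm$. For
$p=1$ set
\[
\hat\Delta(\zeta,\eta):=\det\big(\cR_+(\hat\zeta),\ \omega(\zeta)+\eta\hat V\big).
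\]

\begin{theo}[{\cite[Theorems 1.15 and 1.16]{Z}}]\label{multid}
Assume {\rm(H0)--(H7)} with $p=1$. Suppose that $S$ exists and that $D_-\ne0$
at the origin.

{\rm(i)} If $\hat\Delta$ has a zero with $\Re\lambda>0$, $\eta>0$ that is
isolated with respect to $\lambda$, for instance a simple one, then $\bar U^X$
is unstable for all large $X$.

{\rm(ii)} If $\hat U$ and $U\equiv U_-$ are stable, and $\hat\Delta\ne0$ for
$\zeta\in\Omega$, $\eta\ge0$, $\rho^2+\eta^2=1$, then the layers are stable in
the standing-shock limit.
\end{theo}

In \cite{Z} this is stated for Dirichlet conditions, where \eqref{dir}
applies, and for simple zeros.

\subsection{Discussion and open problems}

The theorems are Zumbrun's, and several of our tools are also known. Exterior
powers have been used for Evans functions since \cite{AGJ}, and the reading of
an Evans function as a transmission coefficient appears in \cite{PW}. Away
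from the essential spectrum, the splitting of a truncated eigenvalue problem
into whole-line and boundary contributions is known from \cite{BL,SS}; see
\cite{BdR} for a related factorization. Flux variables of the kind used below
are developed in \cite{BHLZ}. Lemma \ref{two}(a) is the expansion of Zumbrun
and Serre \cite{ZS}. We rederive it by their method of integrating the
equation, because we need to identify its constant. What we add is the
normalization \eqref{beta} and the reduction \eqref{sum}.

We do not address the question, raised in \cite{Z}, of sufficient conditions
for $p>1$. The reduction \eqref{sum} uses a spectral gap at $U_-$ that closes
at the origin in that case.

\section{Construction of the Evans function}\label{s:const}

We write $x=x_1-X$, so that the shock is fixed and the boundary is at $x=-X$.
The positive constants $C$ and $\theta$ may change from line to line.

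\subsection{Expression as a first-order system}

The following facts about profiles are standard \cite{MaZ,Z1}. The equation
$B_{11}(\hat U)\hat U'=F_1(\hat U)-F_1(U_-)$ is an ODE on an $r$-dimensional
manifold, with hyperbolic rest points $U_\pm$. Hence $\hat U$ converges
exponentially, together with its derivatives. The $n\times n$ matrix formed by
the first $n-r$ rows of $dF_1$ and by $b_{11}$ is invertible.

Evaluate all coefficients at $\hat U$, and put
$A_jU:=dF_jU-(dB_{j1}U)\hat U'$. In terms of the \emph{flux}
\[
Y:=B_{11}U'-A_1U+i\sum_{j\ge2}\xi_j(B_{1j}+B_{j1})U,
\]
the Fourier-transformed eigenvalue equation is
\begin{equation}\label{flux}
Y'=\Big(\lambda+i\sum_{j\ge2}\xi_j(A_j+B_{j1}')
+\sum_{j,k\ge2}\xi_j\xi_kB_{jk}\Big)U .
\end{equation}
The vector $U$ is determined by $b_{11}U$ and the first $n-r$ entries of $Y$.
So $Z:=(b_{11}U,Y)\in\CC^N$, $N=n+r$, satisfies a system
\begin{equation}\label{ode}
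Z'=G(\zeta,x)Z ,
\end{equation}
where $G$ is polynomial in $\zeta$ and tends exponentially to limits
$G^\pm(\zeta)$ as $x\to\pm\infty$.

At $\zeta=0$ the flux is constant, and the solutions with zero flux are those
of the linearized profile equation. Thus the stable and unstable subspaces of
$G^\pm(0)$ together span $\{Y=0\}$. The kernel of $G^\pm(0)$ is complementary
to them, and is the range of the $N\times n$ matrix
\[
J_\pm:\ Y\mapsto\big(-b_{11}(U_\pm)\,dF_1(U_\pm)^{-1}Y,\ Y\big).
\]
For small $\zeta$ the kernel continues analytically to the \emph{slow}
invariant subspace. By \eqref{flux}, $G^\pm(\zeta)$ acts on it, in the
coordinate $Y$, as
\begin{equation}\label{slow}
-\cA_\pm(\zeta)+O(\rho^2).
\end{equation}

\subsection{Conjugation and bases}

\begin{prop}[\cite{MZ1}; see also \cite{Z1}]\label{conj}
Near each point of $\CC^d$ there are invertible matrices $T^\pm(\zeta,x)$,
defined for $\pm x\ge0$ and analytic in $\zeta$, such that
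$|T^\pm-I|\le Ce^{-\theta|x|}$ and $T^\pm e^{xG^\pm}$ solves \eqref{ode}.
\end{prop}

\begin{prop}[\cite{MZ2,GMWZ1,Z1}]\label{bases}
For $\zeta\in\Omega\setminus\{0\}$, $G^\pm(\zeta)$ has $m$ eigenvalues with
negative real part and $N-m$ with positive real part. Its stable and unstable
subspaces extend continuously to $(\rho,\hat\zeta)\in[0,\infty)\times\cS^+$.
\end{prop}

Choose bases, continuous in $(\rho,\hat\zeta)$: $E^+$ for the stable subspace
of $G^+$, and $E^-$, $F^-$ for the unstable and stable subspaces of $G^-$. Let
$\UU$ and $\VS$ be bases of the unstable and stable subspaces of $G^-(0)$, and
$\VS_+$ one of the stable subspace of $G^+(0)$. Write $J=J_-$. At $\rho=0$,
\begin{equation}\label{limits}
\begin{gathered}
\Span E^+=\Span(\VS_+,J_+\cR_+),\qquad \Span E^-=\Span(\UU,J\cR_-),\\
\Span F^-\subset\Span(J,\VS).
\end{gathered}
\end{equation}
This follows from \eqref{slow} in directions with $\Re\lambda>0$, and by
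continuity in the others.

\subsection{Definition of the Evans function}

The linearized boundary conditions are $M_X(\tilde\xi)Z(-X)=0$. The matrix
$M_X$ is polynomial in $\tilde\xi$ and tends to the matrix $M$ of the constant
layer, and both have rank $m$. Choose continuous bases $E^0_X$ and $E^0$ of
their kernels, with $E^0_X\to E^0$ locally uniformly. Near the origin we take
them analytic and convergent on a complex ball. Any other such choice changes
$D_X/D_-$ only by a factor tending to $1$.

Let $Z^\pm:=T^\pm e^{xG^\pm}E^\pm$, continued to all $x$ as solutions of
\eqref{ode}. Then\footnote{The variable $Z$ of \cite{Z} differs from ours by a
shear of determinant one. Also, \cite{Z} writes $T^+E^+$ for $Z^+$. Read
literally, this multiplies $D_X$ by $\exp(X\Trace G^+|_{\Span E^+})$, which
affects none of the statements.}
\begin{equation}\label{evans}
\cD:=\det(Z^-,Z^+)|_{x=0},\qquad D_X:=\det\big(E_X^0,Z^+(-X)\big),\qquad
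D_-:=\det(E^0,F^-).
\end{equation}
These do not depend on the local choice of $T^\pm$. Indeed, for $\zeta\ne0$
the columns of $Z^\pm$ span the solutions decaying at $\pm\infty$, and their
exterior product is fixed by its asymptotics.

Write $T=T^-$, and set
\[
Q:=T(\zeta,0)^{-1}Z^+(0),\qquad
\tau:=\det T(\zeta,0)=\exp\int_{-\infty}^0\Trace(G-G^-)\,dx,
\]
the last equality being Abel's formula. The definitions become
\begin{equation}\label{exact}
\cD=\tau\det(E^-,Q),\qquad
D_X=\det\big(E^0_X,\ T(\zeta,-X)\,e^{-XG^-}Q\big).
\end{equation}

\subsection{The translation mode}

Differentiating the profile equation shows that $U=\hat U'$ gives a solution
$\varphi=(b_{11}\hat U',0)$ of \eqref{ode} at $\zeta=0$. It decays at both
ends and never vanishes. For $\zeta$ near $0$ in $\CC^d$, let $\Pi^+(\zeta)$
be the spectral projection that continues the stable projection of $G^+(0)$,
and $\Pi^-(\zeta)$ the one that continues the unstable projection of
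$G^-(0)$. The solutions
\[
\varphi^\pm(\zeta,x):=T^\pm(\zeta,x)\,e^{xG^\pm(\zeta)}\,\Pi^\pm(\zeta)\,
T^\pm(0,0)^{-1}\varphi(0)
\]
are analytic in $\zeta$, are $O(e^{-\theta|x|})$ on $\pm x\ge0$, and equal
$\varphi$ at $\zeta=0$. Put $q^\pm:=T(\zeta,0)^{-1}\varphi^\pm(\zeta,0)$. Then
$q^+(0)=q^-(0)\ne0$, and for small $\zeta\in\Omega$,
\begin{equation}\label{q}
\begin{gathered}
q^+\in\Span Q,\qquad q^-\in\Span E^-,\\
|q^+-q^-|\le C\rho,\qquad |e^{-XG^-}q^-|\le Ce^{-\theta X}.
\end{gathered}
\end{equation}

\section{Basic convergence result}\label{s:conv}

For an $N\times k$ matrix $V$, let $\ext V\in\Lambda^k\CC^N$ be the exterior
product of its columns. An $N\times N$ matrix $A$ acts by
$(\Lambda^kA)\ext V=\ext{AV}$. We use Euclidean norms and two elementary
facts. First, if $G$ has eigenvalues $\mu_i$, the generator of
$\Lambda^ke^{XG}$ has the eigenvalues $\mu_{i_1}+\dots+\mu_{i_k}$, where
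$i_1<\dots<i_k$. Second, by the Cauchy integral formula,
\begin{equation}\label{semi}
\|e^{XL}\|\le Ce^{aX}\qquad(X\ge0),
\end{equation}
uniformly over any compact set of matrices $L$ with spectrum in $\Re\mu<a$.

\begin{lem}[Power method]\label{power}
Let $G$, $E$, $F$ depend continuously on a parameter in a compact set. Suppose
that $E$ and $F$ are bases of complementary $G$-invariant subspaces, and that
every eigenvalue on $\Span F$ has smaller real part than every eigenvalue on
$\Span E$. Let $F$ have $k$ columns, and let $\sigma=\Trace G|_{\Span F}$.
Then, uniformly as $X\to\infty$,
\[
e^{\sigma X}\Lambda^ke^{-XG}\to P_\infty,\qquad\text{where}\quad
P_\infty\ext V=\frac{\det(E,V)}{\det(E,F)}\,\ext F .
\]
\end{lem}

\begin{proof}
Write the left side as $e^{XL}$. It fixes $\ext F$. It also preserves the
complement of $\ext F$ spanned by the products with at least one factor from
$E$, and there the eigenvalues of $L$ have negative real part. The map
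$P_\infty$ is the projection onto $\ext F$ along this complement. Hence
$e^{XL}-P_\infty=e^{X(L-P_\infty)}(I-P_\infty)\to0$ by \eqref{semi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Let $\sigma(\zeta)$ be the sum of the eigenvalues of $G^-(\zeta)$ with
negative real part. It is continuous on $\Omega$, even at the origin, since
$0$ is the only imaginary eigenvalue of $G^-(0)$. Put
$\kappa:=\det(E^-,F^-)$, and define on $\Lambda^m\CC^N$
\[
P_X:=e^{\sigma X}\Lambda^me^{-XG^-},\quad
\ell_X\ext V:=\det\big(E^0_X,T(\zeta,-X)V\big),\quad
\ell\ext V:=\det(E^0,V).
\]
Then $\ell_X\to\ell$ locally uniformly, and \eqref{exact} reads
\begin{equation}\label{key}
e^{\sigma X}D_X=\ell_XP_X\ext Q .
\end{equation}

\emph{Away from the origin.} Lemma \ref{power}, applied to $(G^-,E^-,F^-)$,
gives
\begin{equation}\label{away}
\tau\kappa\,e^{\sigma X}D_X\to\tau\kappa\,\ell P_\infty\ext Q
=\tau\det(E^-,Q)\det(E^0,F^-)=\cD D_- ,
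\end{equation}
locally uniformly on $\Omega\setminus\{0\}$.

\emph{The normalization.} The function $b:=\tau\kappa\|P_\infty\|$ is
continuous on $\Omega\setminus\{0\}$. The linear form $\det(E^-,\cdot)$ has
norm $|\ext{E^-}|$, so $|b|=|\tau|\,|\ext{E^-}|\,|\ext{F^-}|$. This is bounded
above and away from zero on bounded sets. Since $\Omega\setminus\{0\}$ is
star-shaped, $b$ has a continuous logarithm. Take a continuous
$\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$,
and set
\begin{equation}\label{beta}
\beta(\zeta,X):=e^{-\sigma X}\,\|P_X\|\,b^{-\chi(\rho X)} .
\end{equation}
This is continuous and nonzero on $\Omega\times[0,\infty)$; the cutoff serves
only to remove the directional dependence of $b$ at the origin. As
$\|P_X\|\to\|P_\infty\|$, \eqref{away} says that $D_X/\beta\to D_-\cD$ locally
uniformly on $\Omega\setminus\{0\}$.

\emph{Near the origin.} By \eqref{q}, $\ext Q=q^+\wedge w$ for some
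$w\in\Lambda^{m-1}\CC^N$ with $|w|=|\ext Q|/|q^+|\le C$. Therefore
\begin{equation}\label{factor}
\ext Q=q^-\wedge w+O(\rho).
\end{equation}
Since $q^-\in\Span E^-$, this gives $\cD=O(\rho)$. Next,
\[
P_X(q^-\wedge w)=\big(e^{-XG^-}q^-\big)\wedge
\big(e^{\sigma X}\Lambda^{m-1}e^{-XG^-}\big)w .
\]
The first factor is $O(e^{-\theta X})$. The second is $O(e^{\theta X/2})$ by
\eqref{semi}, because no partial sum of the eigenvalues of $G^-$ has real part
below $\Re\sigma$. Finally $\|P_X\|\ge1$, since $P_X$ fixes $\ext{F^-}$. So
\eqref{key} and \eqref{factor} give, for small $\rho$,
\begin{equation}\label{near}
\Big|\frac{D_X}{\beta}\Big|\le C\,\frac{|P_X\ext Q|}{\|P_X\|}
\le C\big(\rho+e^{-\theta X/2}\big),\qquad |D_-\cD|\le C\rho .
\end{equation}
Given $\varepsilon>0$, use \eqref{near} for $\rho\le\varepsilon$ and the
convergence already proved for $\rho\ge\varepsilon$. The theorem follows.
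\end{proof}

\begin{proof}[Proof of Corollary \ref{nec}]
Near the zero, $D_-\cD$ is a continuous nonvanishing multiple of a function
analytic in $\lambda$, as one sees by passing to analytic bases. It therefore
has positive winding number on a small circle in $\lambda$. For large $X$ so
does $D_X/\beta$, which must then vanish inside the circle.
\end{proof}

\begin{rem}
Up to a factor tending to $1$, the normalization in \cite{Z} is the one in
\eqref{away}, with $\kappa$ absorbed into $D_-$. So \eqref{beta} is asymptotic
to it at every nonzero frequency. If $\|P_X\|$ stays bounded near the origin,
then \eqref{near} shows that \eqref{away} itself is uniform there. This is so
for Lax $1$-shocks (Section \ref{s:lax}), and whenever the eigenprojections
and the slow modes are uniformly bounded, as they are taken to be in \cite{Z}.
In a glancing direction, however, a stable and an unstable mode coalesce. Then
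$\kappa\to0$, and $\sup_X\|P_X\|\ge\|P_\infty\|$ is unbounded. The proof above
covers that case as well.
\end{rem}

\section{Behavior near the origin}\label{s:origin}

Put $\eta_X:=|\hat U'(-X)|>0$ and, wherever $D_-\ne0$,
\[
f_X:=\tau\kappa\,e^{\sigma X}D_X/D_- .
\]
By \eqref{away}, $f_X\to\cD$ for $\zeta\ne0$. At a point $(0,\hat\zeta)$ where
$D_-\ne0$, let $\pi$ be the projection onto $\Span E^0$ along $\Span F^-$.
When $S$ exists, let $s:=\lim\varphi(-X)/\eta_X=(b_{11}(U_-)S,0)$. With a
subscript $Y$ denoting the last $n$ rows, define
\begin{equation}\label{hats}
\hat\cR_-:=(\pi J\cR_-)_Y,\qquad \hat V:=(\pi s)_Y .
\end{equation}
The quantities $\hat R_-$ and $\hat V$ in $\hat\delta$ are the values at
$\hat\zeta=(0,1)$.

\subsection{The two separate limits}

\begin{lem}\label{two}
There is a continuous nonvanishing function $\gamma$ on $\cS^+$ with the
following properties.

{\rm(a)} As $\rho\to0$, uniformly in $\hat\zeta$,
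\[
\cD=\gamma\det\big(\cR_-,\cR_+,\omega(\zeta)\big)+o(\rho).
\]

{\rm(b)} Suppose that $S$ exists. As $X\to\infty$, uniformly on compact sets
of directions in which $D_-|_{\rho=0}\ne0$,
\[
f_X|_{\rho=0}=\eta_X\,\gamma\det\big(\hat\cR_-,\cR_+,\hat V\big)+o(\eta_X).
\]
\end{lem}

\begin{proof}
For $c\in\CC^N$ let $\cY c:=(T(0,0)c)_Y$. This is the constant flux of the
solution $T(0,x)e^{xG^-(0)}c$. Letting $x\to-\infty$ shows that $\cY J=I$ and
$\cY\UU=0$.

A change of the bases $E^\pm$ multiplies $\cD$ and $f_X$ by the same
continuous nonvanishing factor, whose value at $\rho=0$ can be absorbed into
$\gamma$. By \eqref{limits} and \eqref{q} we may thus assume, for small
$\rho$, that $Q=(Q_s,q^+,Q_f)$, and that at $\rho=0$
\[
E^-=(\UU,J\cR_-),\qquad \cY Q_s=\cR_+ ,
\]
while $(q^+,Q_f)$ corresponds to a fixed basis of the solutions decaying at
$+\infty$. The rest of this paragraph concerns $\rho=0$. By \eqref{limits},
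$(\UU,Q_f)$ has $r$ columns, so transversality says that it is a basis of
$\ker\cY$. Subtracting combinations of $Q_f$ from $Q_s$, we arrange that
$Q_s=J\cR_+$ modulo $\UU$. Since $(\UU,J,Q_f)$ is a basis of $\CC^N$, we may
take for $\VS$ the image of $Q_f$ under the stable projection of $G^-(0)$. Set
\[
\gamma:=-\tau(0)\det(\UU,J,Q_f)=-\tau(0)\det(\UU,J,\VS)\ne0 .
\]

(a) By Cauchy's estimate, $\varphi^\pm=\varphi+O(\rho e^{-\theta|x|})$. Also
$(A_j+B_{j1}')\hat U'=F_j(\hat U)'$. So \eqref{flux} gives
\[
(\varphi^\pm_Y)'=\Big(\lambda\hat U+i\sum_{j\ge2}\xi_jF_j(\hat U)\Big)'
+O(\rho^2e^{-\theta|x|}).
\]
Integrating over the two half-lines, we find
$\cY(q^+-q^-)=-\omega+O(\rho^2)$. Since $q^-\in\Span E^-$,
\[
\cD=\tau\det(E^-,\,Q_s,\,q^+-q^-,\,Q_f).
\]
One column is $O(\rho)$, so $\tau$ and the other columns may be evaluated at
$\rho=0$, with error $o(\rho)$. Modulo $(\UU,Q_f)$, every $c$ equals
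$J\cY c$. Hence
$\cD=\tau(0)\det\big(\UU,J(\cR_-,\cR_+,-\omega),Q_f\big)+o(\rho)$, which
is (a).

(b) Let $\rho=0$. As $X\to\infty$,
\[
e^{-XG^-}Q_s\to J\cR_+,\qquad \eta_X^{-1}e^{-XG^-}q^+\to s,\qquad
e^{\sigma X}\ext{e^{-XG^-}Q_f}\to\ext\VS .
\]
The last limit is Lemma \ref{power} with $E=(\UU,J)$ and $F=\VS$. Moreover
$\ext{\pi E^-}=(\kappa/D_-)\ext{E^0}$, as one sees by taking the product with
$\ext{F^-}$. Since $\pi s\in\Span E^0$, \eqref{exact} yields
\[
\frac{f_X}{\eta_X}\to\frac{\tau\kappa}{D_-}\det(E^0,J\cR_+,s-\pi s,\VS)
=\tau\det(\pi\UU,\,\pi J\cR_-,\,J\cR_+,\,s-\pi s,\,\VS).
\]
By \eqref{limits}, $\pi$ is the identity modulo $\Span(J,\VS)$. So
$\pi J\cR_-$ and $s-\pi s$ lie in that space, in which every $c$ equals $Jc_Y$
modulo $\VS$. We may therefore replace them by $J\hat\cR_-$ and $-J\hat V$.
The limit becomes $-\tau\det(\pi\UU,J,\VS)\det(\hat\cR_-,\cR_+,\hat V)$, and
here $\pi\UU$ may be replaced by $\UU$. This is (b).
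\end{proof}

\subsection{The joint limit for Lax 1-shocks}\label{s:lax}

Let $p=1$. Then $\cR_-$ is empty, so $\UU$ has $N-m\ge r$ columns by
\eqref{limits}. As $(\UU,\VS)$ has $r$ columns, it follows that $m=n$ and that
$\VS$ and $Q_f$ are empty. Near the origin, therefore, $F^-$ spans the slow
subspace, and $E^-$ belongs to eigenvalues with real part at least $\theta$.
This gap persists on a closed ball $\cB\subset\CC^d$ about $0$. Hence $\sigma$
extends analytically to $\cB$, and by Lemma \ref{power},
\begin{equation}\label{ball}
\ell_XP_X\to\ell P_\infty\quad\text{uniformly on $\cB$, both sides being
analytic.}
\end{equation}
Also $\sigma(0)=0$, the matrices $e^{-XG^-(0)}$ are bounded for $X\ge0$, and
$\pi$ does not depend on $\hat\zeta$.

For Dirichlet conditions, $\Span E^0=\{U=0\}$. The vector $JY$ corresponds to
$U=-dF_1(U_-)^{-1}Y$, and $s$ corresponds to $U=S$. Thus $\Span E^0$ meets
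$\Span J$ only in $0$, and $\pi s=s+J\,dF_1(U_-)S$. This proves \eqref{dir}.

\begin{prop}\label{joint}
Under the hypotheses of Theorem \ref{multid},
\[
f_X(\zeta)=\gamma(\hat\zeta)\,\hat\Delta(\zeta,\eta_X)+o(\rho+\eta_X)
\]
as $\rho\to0$ and $X\to\infty$ independently, uniformly in
$\hat\zeta\in\cS^+$.
\end{prop}

\begin{proof}
Freeze the columns $Q_s$ at the given $\zeta$, and consider
\[
g(z):=\big(\ell_XP_X-\ell P_\infty\big)(z)\,\ext{Q_s(\zeta),q^+(z)},
\qquad z\in\cB .
\]
By \eqref{key} and the identity in \eqref{away},
$f_X-\cD=(\tau\kappa/D_-)\,g$ at $z=\zeta$. By \eqref{ball}, $g$ is analytic
and tends to $0$ as $X\to\infty$, uniformly in $z$ and $\zeta$. Cauchy's
estimate gives $g(\zeta)=g(0)+o(\rho)$. Since $P_\infty(0)$ annihilates every
product containing $q^+(0)=q^-(0)$,
\[
g(0)=\det\big(E_X^0(0),\ T(0,-X)e^{-XG^-(0)}Q_s(\zeta),\ \varphi(-X)\big).
\]
The last column is $O(\eta_X)$, and the matrix in front of $Q_s$ is bounded.
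Replacing $Q_s$ by its value at $(0,\hat\zeta)$ thus costs $o(\eta_X)$, and
turns $g(0)$ into $D_X|_{\rho=0}=O(\eta_X)$. By continuity of
$\tau\kappa/D_-$,
\begin{equation}\label{sum}
f_X=\cD+f_X|_{\rho=0}+o(\rho+\eta_X).
\end{equation}
Now add the two parts of Lemma \ref{two}.
\end{proof}

\subsection{The stability criteria}

\begin{proof}[Proof of Theorem \ref{oned}]
Set $\tilde\xi=0$. By our conventions $\gamma(0,1)>0$, and for $\lambda\ge0$
the function $f_X$ is real and has the sign of $D_X/D_-$.

(i) The first assertion is Lemma \ref{two}(b). At a small fixed
$\lambda_0>0$, $f_X$ tends to $\cD$, which has the sign of $\delta$. If
$\delta\hat\delta<0$, then $f_X$ changes sign on $(0,\lambda_0)$ for large
$X$.

(ii) By \eqref{slow}, $G^+$ acts on its slow subspace as $\lambda$ times an
analytic matrix $-dF_1(U_+)^{-1}+O(\lambda)$ that has no imaginary eigenvalue.
So $\Span E^+$ continues analytically through $\lambda=0$. Pass to analytic
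bases that are real on the real axis; this multiplies $f_X$ and $\cD$ by the
same factor. By \eqref{ball}, $f_X\to\cD$ uniformly on a disc
$|\lambda|\le\varepsilon$, and all these functions are analytic and real on
the real axis.

Since the shock is stable, for small $\varepsilon$ the only zero of $\cD$ in
the disc is a simple one at $0$. By Rouch\'e's theorem, $f_X$ has exactly one
zero there for large $X$. As $\hat\Gamma>0$, $f_X(0)$ has the sign of
$\cD(\varepsilon)$, whereas $f_X(-\varepsilon)$ has the opposite sign. The
zero is therefore negative. For $\varepsilon\le|\lambda|\le R$ and
$\Re\lambda\ge0$, Theorem \ref{conv} gives $D_X\ne0$ for large $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multid}]
(i) Let $(\tilde\xi_0,\lambda_0,\eta_0)$ be the zero, and put
$\varepsilon:=\eta_X/\eta_0$, which tends to $0$. The function $\hat\Delta$ is
homogeneous of degree one. So Proposition \ref{joint} gives
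\[
(\varepsilon\gamma)^{-1}f_X(\varepsilon\tilde\xi_0,\varepsilon\lambda)
\to\hat\Delta(\tilde\xi_0,\lambda,\eta_0),
\]
uniformly for $\lambda$ near $\lambda_0$. There $\Span\cR_+$ is analytic in
$\lambda$, so the limit is a continuous nonvanishing multiple of an analytic
function. The winding number argument of Corollary \ref{nec} gives a zero of
$D_X$ with $\Re\lambda>0$ for all large $X$.

(ii) By compactness and homogeneity,
$|\gamma\hat\Delta(\zeta,\eta)|\ge2\theta(\rho+\eta)$ for $\zeta\in\Omega$
and $\eta\ge0$. By Proposition \ref{joint} there is $\rho_0>0$ such that, for
large $X$,
\[
|f_X|\ge\theta(\rho+\eta_X)>0\qquad\text{for }0\le\rho\le\rho_0 .
\]
For $\rho_0\le\rho\le R$, Theorem \ref{conv} and the stability of $\hat U$ and
$U\equiv U_-$ give $D_X\ne0$ for large $X$.
\end{proof}

\end{document}
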